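# Ideal local measurements of nonlocal observables: a complete classification for two parties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all observables of a finite-dimensional bipartite system that can be measured ideally by means of entangled probes, local interactions and local detections. Previous classifications required a nondegenerate spectrum. In general, the outcome must be a product $gkh$ in a group, where $g$ and $h$ are local variables of the two constituents and $k$ labels a generalized Bell basis. Normalizable states of two separate probes suffice exactly when the group can be chosen finite, and then finite-dimensional probes suffice too. Limits of such devices correspond to hyperlinear groups, and commuting local algebras to arbitrary groups. We also determine all observables whose ideal measurement would respect causality. As a consequence, Ghirardi's replacement of the improper probe state of Aharonov and Albert by a finite-dimensional one has no general analogue: an explicit observable on $\mathbb C^4\otimes\mathbb C^5$ is ideally measurable to any accuracy, but not exactly with two normalizable probes. Moreover, no algorithm decides whether a given observable is ideally measurable.

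## 1 Introduction

The projection postulate assigns to every observable an ideal measurement, which reveals its value and leaves each eigenstate unchanged. When the constituents of a system are far apart, most of these processes would transmit signals faster than light. Aharonov and Albert [1] discovered that some of them can nevertheless be carried out, by coupling each constituent to one member of an entangled pair of probes. Ghirardi [2] replaced their nonnormalizable probe state by a state of two three-level systems. He obtained an ideal measurement of the total isospin component $T_z$ of two particles, and a measurement of $T^2$ that preserves the singlet but disturbs the triplet.

His construction raises two questions. Which nonlocal observables have an ideal measurement of this kind? And can an idealized probe state always be traded for a finite-dimensional one? The first question has recently been answered for nondegenerate observables [3–5]. That answer does not cover $T_z$ itself. For a degenerate observable the device must also preserve superpositions within each eigenspace, and this requirement turns out to involve the whole of group theory.

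We answer both questions for arbitrary finite local dimensions and arbitrary degeneracy. Section 2 fixes the setting and reviews earlier work. Section 3 introduces the observables in question, states the classification and constructs the measuring devices. Sections 4 and 5 prove that there are no other ideally measurable observables. Section 6 separates the different kinds of device and proves undecidability.

## 2 Ideal measurements by local interactions and detections

### 2.1 The general measuring device

Let $\mathcal H=\mathcal H_1\otimes\mathcal H_2$ be finite-dimensional, and let $\mathcal L(\cdot)$ denote the bounded operators on a space. We identify an observable $O$ with its nonzero spectral projections $P_s$. Its *ideal measurement* is the family of maps $\rho\mapsto P_s\rho P_s$. If the outcome is ignored, the state changes by

$$\mathcal E(\rho)=\sum_sP_s\rho P_s. \tag{2.1}$$

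A *device* consists of the following elements.

- A Hilbert space $\mathcal D$ for the probes, a unit vector $\Omega\in\mathcal D$, and two commuting von Neumann algebras $\mathcal M_1,\mathcal M_2$ on $\mathcal D$, one for each wing.
- Unitary interactions $U\in\mathcal L(\mathcal H_1)\otimes\mathcal M_1$ and $V\in\mathcal L(\mathcal H_2)\otimes\mathcal M_2$. We write $J\phi=UV(\phi\otimes\Omega)$.
- A self-adjoint pointer variable in each $\mathcal M_i$, and a Borel function that converts the two readings into an outcome $s$. We call $\Pi_s$ the corresponding joint spectral projection.

The device *measures $O$ ideally* if, for all $s$ and $\rho$,

$$\mathrm{Tr}_{\mathcal D}\,[\Pi_sJ\rho J^\dagger]=P_s\rho P_s. \tag{2.2}$$

It *reproduces $\mathcal E$* if it satisfies the weaker condition $\mathrm{Tr}_{\mathcal D}\,J\rho J^\dagger=\mathcal E(\rho)$.

We call the device *ordinary* if $\mathcal D=\mathcal D_1\otimes\mathcal D_2$ and $\mathcal M_i=\mathcal L(\mathcal D_i)$. This describes two separate probes, of any dimension, in a normalizable state. Mixed states and general local operations are included by purification and dilation. An ordinary device is *finite* if $\dim\mathcal D<\infty$.

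We compare four classes of observables.

- FIN: some finite device measures $O$ ideally.
- LIM: (2.2) holds in the limit along a sequence of ordinary devices. This is the operational meaning of an improper probe state.
- COM: some device measures $O$ ideally.
- CAUS: $\mathcal E$ transmits no signal in either direction.

Since $\mathcal E$ is its own Hilbert–Schmidt adjoint, the last condition reads

$$\mathcal E(\mathcal L(\mathcal H_1)\otimes1)\subset\mathcal L(\mathcal H_1)\otimes1,\qquad \mathcal E(1\otimes\mathcal L(\mathcal H_2))\subset1\otimes\mathcal L(\mathcal H_2). \tag{2.3}$$

It holds whenever a device reproduces $\mathcal E$, because $V$ cancels from $J^\dagger(x\otimes1)J$ and $U$ cancels from $J^\dagger(1\otimes y)J$.

### 2.2 Earlier results and their limits

Sums and modular sums of local observables are ideally measurable [1, 6]. Popescu and Vaidman [7] showed that causality severely restricts further examples. Beckman, Gottesman, Nielsen and Preskill [3] described all nondegenerate observables in CAUS, found that some cannot be realized locally, and observed that stabilizer measurements can.

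Akibue and Miyazaki [4] constructed ideal measurements for bases obtained by repeating a nice error basis over local blocks. They conjectured that these are the only nondegenerate cases, and Younis [5] proved it. His theorem is the closest result to ours. It concerns exact measurements with one-dimensional eigenspaces.

If the final state of the system is disregarded, the problem is different. We will use the following result of Vaidman [8] and of Beigi and König [9]:

> The outcome probabilities of any measurement on a finite-dimensional bipartite system can be reproduced by a finite device with arbitrarily small error, uniformly in the input state.

Exact reproduction with finite resources is generically impossible [10]. For general channels, it is known that those obtainable with finite entanglement do not form a closed set [11], and that realizability questions can be undecidable [12]. These results do not decide the corresponding questions for the very special maps (2.1).

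The correspondence between three kinds of group and three models of entanglement has a precedent in linear system games [13–15]. Section 5.2 borrows from that theory the method of extracting a group from local operators acting on an entangled state.

## 3 A new procedure: the measurement of group observables

### 3.1 Group observables

We write $M_d$ for the $d\times d$ matrices, $\mathrm{tr}$ for the normalized trace, and $\|z\|_2^2=\mathrm{tr}\,z^\dagger z$. For $z\in M_d$ put $|z\rangle=d^{-1/2}\sum_{ij}z_{ij}|i\rangle|j\rangle$. Then

$$(x\otimes y^T)|z\rangle=|xzy\rangle,\qquad\langle z|z'\rangle=\mathrm{tr}\,z^\dagger z'. \tag{3.1}$$

A *nice error basis* [16] consists of unitaries $\pi(k)\in M_d$, indexed by a group $K$ of order $d^2$, such that $\pi(e)=1$, $\pi(k)\pi(l)\propto\pi(kl)$, and $\mathrm{tr}\,\pi(k)=0$ for $k\ne e$. The vectors $|\pi(k)\rangle$ form an orthonormal basis. The Pauli matrices give the Bell basis. The trivial case $d=1$ is allowed.

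> We call $O$ a **group observable over $\Gamma$** if, up to local unitaries and a relabelling of outcomes, $\mathcal H_1=\mathbb C^d\otimes\mathcal A$, $\mathcal H_2=\mathbb C^d\otimes\mathcal B$, and its spectral projections are the nonzero operators among
> $$P_\gamma=\sum_{a,k,b:\ g_akh_b=\gamma}|\pi(k)\rangle\langle\pi(k)|\otimes E_a\otimes F_b,\qquad\gamma\in\Gamma. \tag{3.2}$$
> Here $\pi$ is a nice error basis indexed by a subgroup $K\subset\Gamma$, the families $\{E_a\}$ and $\{F_b\}$ are orthogonal resolutions of the identity on $\mathcal A$ and $\mathcal B$, and $g_a,h_b\in\Gamma$.

Only finitely many group elements occur, so we may always take $\Gamma$ finitely generated.

A countable group is *hyperlinear* if it embeds in the unitary group of a tracial ultraproduct of matrix algebras. Equivalently [17, 18], there are maps $\lambda_n:\Gamma\to U(D_n)$ with

$$\|\lambda_n(g)\lambda_n(h)-\lambda_n(gh)\|_2\to0\quad(g,h\in\Gamma),\qquad\mathrm{tr}\,\lambda_n(g)\to0\quad(g\ne e). \tag{3.3}$$

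Finite groups and countable solvable groups are hyperlinear, as are subgroups and finite direct products of hyperlinear groups [18].

> **Theorem 1.** Let $O$ be any observable on $\mathcal H_1\otimes\mathcal H_2$.
>
> (a) An ordinary device measures $O$ ideally if and only if $O\in\mathrm{FIN}$, and this holds if and only if $O$ is a group observable over a finite group.
>
> (b) $O\in\mathrm{LIM}$ if and only if $O$ is a group observable over a hyperlinear group. The approximating devices can be taken finite.
>
> (c) $O\in\mathrm{COM}$ if and only if $O$ is a group observable over some group.
>
> The three classes are unchanged if the devices are only required to reproduce $\mathcal E$, exactly in (a) and (c) and in the limit in (b).

The rest of this section proves sufficiency.

### 3.2 The local interactions

We work in the $*$-algebra $M_d\otimes\mathbb C[\Gamma]$, where $\gamma^\dagger=\gamma^{-1}$. Since the $\pi(k)$ are a basis of $M_d$, the assignment $\pi(k)\mapsto\pi(k)\otimes k$ extends to a linear map $M_d\to M_d\otimes\mathbb C[K]$. The phases in $\pi(k)\pi(l)\propto\pi(kl)$ and $\pi(k)^\dagger\propto\pi(k^{-1})$ are the same on both sides, so this map is a unital $*$-homomorphism.

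The algebra $\mathbb C[K]$ is a direct sum of matrix algebras, and two unital $*$-representations of $M_d$ of equal finite dimension are unitarily equivalent. Applying this to each summand gives a unitary $W\in M_d\otimes\mathbb C[K]$ such that

$$W(\pi(k)\otimes e)W^\dagger=\pi(k)\otimes k\qquad(k\in K).$$

The unitaries $X_a=(1\otimes g_a)W$ and $Y_b=W^\dagger(1\otimes h_b)$ therefore satisfy

$$X_a\,(\pi(k)\otimes e)\,Y_b=\pi(k)\otimes g_akh_b. \tag{3.4}$$

The first wing will perform the left multiplication, and the second wing the right multiplication.

### 3.3 Finite groups

Give each probe an orthonormal basis $|q\rangle$, $q\in\Gamma$, and set

$$\Omega_\gamma=|\Gamma|^{-1/2}\sum_q|\gamma q\rangle|q\rangle,\qquad\Omega=\Omega_e. \tag{3.5}$$

Let $L_g|q\rangle=|gq\rangle$ act on the first probe and $R_h|q\rangle=|h^{-1}q\rangle$ on the second. Then

$$L_gR_h\Omega_\gamma=\Omega_{g\gamma h}. \tag{3.6}$$

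For $Z=\sum_\gamma z_\gamma\otimes\gamma$, define $L(Z)=\sum z_\gamma\otimes L_\gamma$ on the first wing, $R(Z)=\sum z_\gamma^T\otimes R_\gamma$ on the second, and $|Z\rangle=\sum|z_\gamma\rangle\otimes\Omega_\gamma$. The map $L$ preserves products, $R$ reverses them, and both preserve adjoints and the identity. Hence

$$U=\sum_aE_a\otimes L(X_a),\qquad V=\sum_bF_b\otimes R(Y_b) \tag{3.7}$$

are local unitaries. By (3.1) and (3.6), $L(X)R(Y)|Z\rangle=|XZY\rangle$. Equation (3.4) and linearity now give

$$UV(\phi\otimes\Omega)=\sum_\gamma P_\gamma\phi\otimes\Omega_\gamma\qquad(\phi\in\mathcal H). \tag{3.8}$$

Finally, each probe is detected in its basis. Readings $q_1,q_2$ leave the system in the unnormalized state $|\Gamma|^{-1/2}P_\gamma\phi$, where $\gamma=q_1q_2^{-1}$. There are $|\Gamma|$ pairs of readings for each $\gamma$, so (2.2) holds.

We add three comments.

- Ghirardi's measurement of $T_z$ is the case $d=1$, $\Gamma=\mathbb Z_3$, $g_a,h_b\in\{\pm1\}$, up to the labelling of the probe bases.
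- Each reading alone is uniformly distributed, whatever the input. Masking the factors of a group product in this way is familiar from classical private computation [19].
- The operations at the two wings commute. The result is therefore independent of the order in which a family of space-like surfaces crosses them, as the account of reduction in [2] requires.

### 3.4 Infinite groups

For infinite $\Gamma$ the sum in (3.5) cannot be normalized, just as in [1]. There are two remedies.

*Arbitrary groups.* We use the group measure space construction of Murray and von Neumann. Let $Q$ be the set of injective functions $\Gamma\to[0,1]$. It has full product Lebesgue measure, and $\Gamma$ acts on it freely by measure-preserving shifts. The sets $\Delta_\gamma=\{(\gamma q,q):q\in Q\}$ are thus disjoint. Give each the probability measure inherited from $Q$, and let $\mathcal D=L^2(\bigcup_\gamma\Delta_\gamma)$.

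Let $\Omega_\gamma$ be the indicator function of $\Delta_\gamma$. The measure-preserving maps $(q_1,q_2)\mapsto(gq_1,q_2)$ and $(q_1,q_2)\mapsto(q_1,h^{-1}q_2)$ induce unitaries $L_g,R_h$ satisfying (3.6). Let $\mathcal M_1$ be generated by the $L_g$ and the bounded functions of $q_1$, and $\mathcal M_2$ by the $R_h$ and the bounded functions of $q_2$. These algebras commute, and (3.7) again gives (3.8). The pointers are $q_1$ and $q_2$, coded as real numbers by a Borel injection $Q\to[0,1]$. The outcome is the unique $\gamma$ with $q_1=\gamma q_2$. Hence $O\in\mathrm{COM}$.

*Hyperlinear groups.* Extend $\lambda_n$ linearly to $M_d\otimes\mathbb C[\Gamma]$, acting as the identity on $M_d$. On each fixed element these maps are bounded in operator norm, uniformly in $n$. By (3.3), they asymptotically preserve products, adjoints and the identity in $\|\cdot\|_2$. Polar decomposition then gives unitaries $X_{a,n},Y_{b,n}$ whose $\|\cdot\|_2$-distances from $\lambda_n(X_a),\lambda_n(Y_b)$ tend to zero. By (3.4),

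$$\big\|X_{a,n}(\pi(k)\otimes1)Y_{b,n}-\pi(k)\otimes\lambda_n(g_akh_b)\big\|_2\to0. \tag{3.9}$$

Take two $D_n$-dimensional probes in the maximally entangled state associated with the identity matrix. Use the interactions $\sum E_a\otimes X_{a,n}$ and $\sum F_b\otimes Y_{b,n}^T$. By (3.1) and (3.9), the final state differs from $\sum_\gamma P_\gamma\phi\otimes|\lambda_n(\gamma)\rangle$ by a vector tending to zero, uniformly for unit $\phi$.

The finitely many probe states $|\lambda_n(\gamma)\rangle$ that occur are asymptotically orthonormal. A joint measurement of the probes therefore identifies them with vanishing error. By the result quoted in section 2.2, it can be replaced, with vanishing error, by local operations on the probes and on further finite entangled systems. These operations do not touch $\mathcal H$, so (2.2) holds in the limit and $O\in\mathrm{LIM}$.

## 4 The implications of causality

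We begin the converse by extending the block structure found in [3] for nondegenerate observables to all observables.

> **Theorem 2.** $O\in\mathrm{CAUS}$ if and only if there are an integer $d$ and decompositions $\mathcal H_1=\bigoplus_a\mathbb C^d\otimes\mathcal A_a$, $\mathcal H_2=\bigoplus_b\mathbb C^d\otimes\mathcal B_b$ such that
> $$P_s=\bigoplus_{a,b}p_s^{ab}\otimes1_{\mathcal A_a\otimes\mathcal B_b}, \tag{4.1}$$
> where
>
> (i) each nonzero $p_s^{ab}$ projects on a single maximally entangled vector;
>
> (ii) for each $s$, the cells $(a,b)$ with $p_s^{ab}\neq0$ lie in distinct rows and distinct columns.

*Proof.* The map $\mathcal E$ is the Hilbert–Schmidt orthogonal projection onto the commutant $\mathcal C$ of the $P_s$. Put $\mathcal C_1=\{x:x\otimes1\in\mathcal C\}$, and define $\mathcal C_2$ likewise. These are unital $*$-algebras. Hence there are decompositions

$$\mathcal H_1=\bigoplus_a\mathbb C^{d_a}\otimes\mathcal A_a,\qquad\mathcal H_2=\bigoplus_b\mathbb C^{d'_b}\otimes\mathcal B_b$$

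with $\mathcal C_1=\bigoplus1\otimes\mathcal L(\mathcal A_a)$ and $\mathcal C_2=\bigoplus1\otimes\mathcal L(\mathcal B_b)$. Each $P_s$ commutes with both algebras, so it has the form (4.1) for some projections $p_s^{ab}$.

Assume (2.3). Then $\mathcal E(x\otimes1)$ lies in $\mathcal C_1\otimes1$. It therefore equals $\mathcal E_1(x)\otimes1$, where $\mathcal E_1$ is the orthogonal projection onto $\mathcal C_1$. Multiplying by $P_s$ gives

$$P_s(x\otimes1)P_s=(\mathcal E_1(x)\otimes1)P_s. \tag{4.2}$$

Take $x=z\otimes1_{\mathcal A_a}$, supported in block $a$. For $p=p_s^{ab}$ we get $p(z\otimes1)p=(\mathrm{tr}\,z)\,p$. In the same way, $p(1\otimes z')p=(\mathrm{tr}\,z')\,p$. Regard vectors $\xi,\eta$ in the range of $p$ as $d_a\times d'_b$ matrices of coefficients. The two identities become

$$\xi\eta^\dagger=\frac{\langle\eta|\xi\rangle}{d_a}\,1,\qquad\eta^\dagger\xi=\frac{\langle\eta|\xi\rangle}{d'_b}\,1. \tag{4.3}$$

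Taking $\eta=\xi\ne0$ shows that $d_a=d'_b$ and that $\xi$ is a multiple of a unitary. If $\eta\perp\xi$, then $\xi\eta^\dagger=0$, so $\eta=0$. Every cell contains some nonzero $p_s^{ab}$. Thus all the dimensions equal a common $d$, and (i) holds.

Suppose $p_s^{ab}$ and $p_s^{a'b}$ are both nonzero, with $a\ne a'$. Some $z\otimes1$ carries the first maximally entangled vector to the second. Let $x=z\otimes\mu$, with $\mu:\mathcal A_a\to\mathcal A_{a'}$ nonzero. The left side of (4.2) is then nonzero, whereas $\mathcal E_1(x)=0$. This contradiction and its mirror image prove (ii).

Conversely, assume (i) and (ii), and let $x=z\otimes\mu$ with $\mu:\mathcal A_a\to\mathcal A_{a'}$. If $a\ne a'$, then $\mathcal E(x\otimes1)=0$ by (ii). If $a=a'$, then $\mathcal E(x\otimes1)=(\mathrm{tr}\,z)(1\otimes\mu)\otimes1$ by (i). Such $x$ span $\mathcal L(\mathcal H_1)$, and the other wing is treated identically. ∎

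For $T^2$ of two particles of isospin $1/2$, the singlet eigenspace forces $d=2$. There is then one cell with four different outcomes, which contradicts the degeneracy of the triplet. This recovers the fact that the disturbance found in [2] is unavoidable.

## 5 The implications of a local realization

### 5.1 Preliminary considerations

Throughout this section we assume only that a device reproduces $\mathcal E$. The pointers play no role.

Limits can be put in the same form. Suppose ordinary devices, indexed by $n$, reproduce $\mathcal E$ in the limit. Fix a free ultrafilter $\omega$ and let $\mathcal D$ be the Hilbert space ultraproduct of their probe spaces. Bounded sequences of operators on the first and on the second probe generate commuting algebras $\mathcal M_1,\mathcal M_2$. Since $\mathcal H$ is finite-dimensional, the sequences $\Omega^{(n)},U^{(n)},V^{(n)}$ define a device that reproduces $\mathcal E$ exactly. We call it a *limit device*.

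If $\phi$ is a unit vector in the range of $P_s$, the reduced state of $J\phi$ is $|\phi\rangle\langle\phi|$. Hence $J\phi=\phi\otimes\Omega_s$, and by linearity $\Omega_s$ depends only on $s$. Since $\mathcal E$ removes all coherence between different eigenspaces,

$$J\psi=\sum_sP_s\psi\otimes\Omega_s,\qquad\langle\Omega_s|\Omega_t\rangle=\delta_{st}. \tag{5.1}$$

Fix a unit eigenvector $\phi$, with outcome $s$, and put $\Xi=J\phi=\phi\otimes\Omega_s$. For unitaries $x$ on $\mathcal H_1$ and $y$ on $\mathcal H_2$, define

$$u(x)=x^\dagger UxU^\dagger,\qquad v(y)=y^\dagger VyV^\dagger.$$

These are unitaries of the first and second wing respectively. Since the wings commute,

$$u(x)v(y)\,\Xi=x^\dagger y^\dagger J(xy\phi). \tag{5.2}$$

The following is the composition rule of [3], which we need for commuting algebras.

> **Lemma 1.** If $x\phi$ and $y\phi$ are eigenvectors of $O$, so is $xy\phi$.

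*Proof.* Let their outcomes be $t$ and $r$. By (5.2), $u(x)\Xi=\phi\otimes\Omega_t$ and $v(y)\Xi=\phi\otimes\Omega_r$. As $u(x)$ commutes with $\mathcal M_2$, we have $\|m\Omega_t\|=\|m\Omega_s\|$ for all $m\in\mathcal M_2$. The map $m\Omega_s\mapsto m\Omega_t$, extended by zero on the orthogonal complement of $\mathcal M_2\Omega_s$, is therefore a partial isometry $\Theta$ commuting with $\mathcal M_2$. Then

$$v(y)u(x)\Xi=v(y)\Theta\,\Xi=\Theta\,v(y)\Xi=\phi\otimes\Theta\Omega_r.$$

By (5.2), $J(xy\phi)$ is a product of a system vector and a probe vector. By (5.1), this happens only for eigenvectors. ∎

### 5.2 From the device to a group

A *table* is a finite array of symbols $F(i,j)$. It *embeds* in a group $\Gamma$ if there are $g_i,h_j\in\Gamma$ and an injection $\iota$ of the symbols into $\Gamma$ such that

$$g_ih_j=\iota F(i,j). \tag{5.3}$$

Replacing $g_i$ by $g_{i_0}^{-1}g_i$ and $h_j$ by $h_jh_{j_0}^{-1}$, we can *normalize* the embedding so that $g_{i_0}=h_{j_0}=e$ for any chosen row and column.

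> **Lemma 2.** Let $x_i,y_j$ be finitely many local unitaries such that each $x_iy_j\phi$ is an eigenvector, with outcome $F(i,j)$. Then $F$ embeds in a group. The group can be chosen finite for an ordinary device, and hyperlinear for a limit device.

*Proof.* Put $u_i=u(x_i)$ and $v_j=v(y_j)$. Equation (5.2) gives $u_iv_j\Xi=\phi\otimes\Omega_{F(i,j)}$. Thus

$$u_iv_j\Xi=u_{i'}v_{j'}\Xi\iff F(i,j)=F(i',j'). \tag{5.4}$$

Let $\mathcal U_1,\mathcal U_2$ be the unitary groups of the two wings. For a limit device, take instead the groups of sequences of local unitaries, acting on the ultraproduct. Define

$$G=\{u\in\mathcal U_1:u\Xi\in\mathcal U_2\Xi\},\qquad G_0=\{u\in\mathcal U_1:u\Xi=\Xi\}.$$

If $u\Xi=v\Xi$ and $u'\Xi=v'\Xi$, then $uu'\Xi=v'v\Xi$ and $u^{-1}\Xi=v^{-1}\Xi$. So $G$ is a group. For $u_0\in G_0$ we have $u_0u\Xi=vu_0\Xi=u\Xi$, so $G_0$ is normal in $G$. Two elements of $G$ have the same class $[u]$ in $G/G_0$ exactly when they agree on $\Xi$.

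Join two rows if they have a symbol in common. Number the connected components by $\mu(i)\in\mathbb Z_m$, and let $\bar i$ be a fixed row in the component of $i$. Define $\nu(j)\in\mathbb Z_{m'}$ and $\bar j$ in the same way for columns.

If $F(i,j)=F(i',j')$, then (5.4) gives $u_{i'}^{-1}u_i\Xi=v_j^{-1}v_{j'}\Xi$, so $u_{i'}^{-1}u_i\in G$. Multiplying along a path, we find that $\hat u_i=u_{\bar i}^{-1}u_i$ lies in $G$. The same argument with the wings exchanged gives $\hat v_j\in G$ with $\hat v_j\Xi=v_{\bar j}^{-1}v_j\Xi$. Consequently

$$\hat u_i\hat v_j\Xi=u_{\bar i}^{-1}v_{\bar j}^{-1}\,u_iv_j\Xi. \tag{5.5}$$

In $(G/G_0)\times\mathbb Z_m\times\mathbb Z_{m'}$ set

$$g_i=([\hat u_i],\mu(i),0),\qquad h_j=([\hat v_j],0,\nu(j)).$$

Each of the conditions $g_ih_j=g_{i'}h_{j'}$ and $F(i,j)=F(i',j')$ implies that $i,i'$ lie in one component and that $j,j'$ lie in one component. Given this, the two conditions are equivalent by (5.4) and (5.5). So $F$ embeds in the group $\Gamma$ generated by these finitely many elements.

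*Ordinary devices.* Let $\sigma$ be the reduced density operator of $\Xi$ on $\mathcal H_1\otimes\mathcal D_1$. If $u\Xi=v\Xi$, then $u\sigma u^\dagger=\sigma$. Thus $G$ acts on each eigenspace of $\sigma$ with nonzero eigenvalue. These spaces are finite-dimensional because $\mathrm{Tr}\,\sigma=1$. By the Schmidt decomposition, the common kernel of these actions is $G_0$.

Finite-dimensional representations therefore separate the points of $\Gamma$, and a finite direct sum of them separates the distinct products $g_ih_j$. Its image is a finitely generated matrix group. By Malcev's theorem [20] such a group is residually finite, so these products remain distinct in some finite quotient.

*Limit devices.* Represent $\Xi$ by unit vectors $\Xi_n$, with reduced states $\sigma_n$ on the first wing. If $u=(u^{(n)})\in G$ and $u\Xi=v\Xi$, then

$$\lim_\omega\|u^{(n)}\sigma_nu^{(n)\dagger}-\sigma_n\|_1\le2\lim_\omega\|u^{(n)}\Xi_n-v^{(n)}\Xi_n\|=0. \tag{5.6}$$

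Let $\widetilde G\subset G$ be generated by the $\hat u_i$ and $\hat v_j$. It acts on $\mathcal N=\bigoplus_n\mathcal H_1\otimes\mathcal D_1^{(n)}$ and generates a separable unital $C^*$-algebra $\mathfrak A$. Define a state on $\mathcal L(\mathcal N)$ by $\tau(X)=\lim_\omega\mathrm{Tr}\,\sigma_nX$. By (5.6), $\tau(AX)=\tau(XA)$ for all $X$ and all $A\in\widetilde G$, and hence for all $A\in\mathfrak A$.

A theorem of Connes and Kirchberg [21, Theorem 6.2.7] states that under this condition there are unital completely positive maps $\theta_l$ from $\mathfrak A$ to matrix algebras with

$$\|\theta_l(AB)-\theta_l(A)\theta_l(B)\|_2\to0,\qquad\mathrm{tr}\,\theta_l(A)\to\tau(A).$$

They define a homomorphism from $\widetilde G$ to the unitary group of a tracial matrix ultraproduct. An element $u$ is in its kernel exactly when $\tau(u)=\langle\Xi|u\Xi\rangle=1$, that is, when $u\in G_0$. The image of $\widetilde G$ in $G/G_0$ is thus hyperlinear, and so is $\Gamma$. ∎

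### 5.3 Identification of the observable

Since $O\in\mathrm{CAUS}$, Theorem 2 applies. Choose unit vectors $\alpha_a\in\mathcal A_a$ and $\beta_b\in\mathcal B_b$, and write $|a,z,b\rangle=|z\rangle\otimes\alpha_a\otimes\beta_b$. Let $C_{ab}$ be the set of unitaries $z$, modulo phases, for which this is an eigenvector. By Theorem 2(i), $C_{ab}$ has exactly $d^2$ elements. They are mutually orthogonal and have different outcomes.

We first align the cells, following the argument of [5]. By changing the basis of $\mathbb C^d$ in each block $a$, and then in each block $b\ne1$, we arrange that the identity matrix $I$ belongs to every $C_{a1}$ and every $C_{1b}$. Take $\phi=|1,I,1\rangle$. For unitary $z$, choose local unitaries $x_{a,z}$ and $y_{z,b}$ extending the isometries

$$\xi\otimes\alpha_1\mapsto z\xi\otimes\alpha_a,\qquad\xi\otimes\beta_1\mapsto z^T\xi\otimes\beta_b.$$

Then

$$x_{a,z}\,y_{z',b}\,\phi=|a,zz',b\rangle, \tag{5.7}$$

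and Lemma 1 gives $C_{a1}C_{1b}\subset C_{ab}$. In particular the finite set $K=C_{11}$ is closed under multiplication, so it is a group. The inclusion also gives $K\subset C_{a1}$, and then $K\subset C_{ab}$. Counting elements, all cells equal $K$. Representatives $\pi(k)$ of its elements, with $\pi(e)=I$, form a nice error basis.

It remains to find which eigenvectors may share an outcome. Let $f(a,k,b)$ be the outcome of $|a,\pi(k),b\rangle$. By (5.7), Lemma 2 applies to the table with rows $(a,k)$, columns $(l,b)$ and entries $f(a,kl,b)$. It gives a group $\Gamma$ of the required kind and a normalized embedding

$$g_{(a,k)}h_{(l,b)}=\iota f(a,kl,b),\qquad g_{(1,e)}=h_{(e,1)}=e. \tag{5.8}$$

Put $\kappa(k)=\iota f(1,k,1)$. This map is injective, and (5.8) gives $\kappa(k)=g_{(1,k)}=h_{(k,1)}$. Hence

$$\kappa(k)\kappa(l)=g_{(1,k)}h_{(l,1)}=\kappa(kl),$$

so $\kappa$ identifies $K$ with a subgroup of $\Gamma$. Furthermore $g_{(a,k)}=\iota f(a,k,1)=g_{(a,e)}\kappa(k)$. Therefore

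$$\iota f(a,k,b)=g_{(a,k)}h_{(e,b)}=g_{(a,e)}\,\kappa(k)\,h_{(e,b)}. \tag{5.9}$$

Let $E_a,F_b$ project onto the summands of $\mathcal A=\bigoplus\mathcal A_a$ and $\mathcal B=\bigoplus\mathcal B_b$. Equations (4.1) and (5.9) then give (3.2). This completes the proof of Theorem 1. ∎

If $O$ is nondegenerate, all products $g_akh_b$ are distinct. One can then replace $\Gamma$ by $K\times\mathbb Z_m\times\mathbb Z_{m'}$, with the cyclic factors recording $a$ and $b$. This recovers the theorem of [5], and shows that neither approximation nor commuting algebras add any nondegenerate observable.

## 6 What finite probes cannot do

With degeneracy the classes separate, even for observables with a product eigenbasis. To a table $F$ of integers associate

$$O_F=\sum_{i,j}F(i,j)\,|i\rangle\langle i|\otimes|j\rangle\langle j|.$$

Like $T_z$, this is a function of $T_{1z}$ and $T_{2z}$, for particles of suitable isospin. Apply section 3 with $d=1$, and Lemma 2 with $\phi=|1\rangle|1\rangle$, $x_i|1\rangle=|i\rangle$ and $y_j|1\rangle=|j\rangle$. We obtain the following criterion.

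> $O_F$ belongs to FIN, LIM or COM if and only if $F$ embeds in a finite group, a hyperlinear group or an arbitrary group, respectively.

The embedding of *partially filled* tables in groups has been studied in combinatorics and logic. Undecidability is known there, as are tables that embed only in infinite groups [22, 23]. Sections 6.2 and 6.4 adapt those ideas to full tables. The following four subsections prove:

> **Theorem 3.** $\mathrm{FIN}\subsetneq\mathrm{LIM}\subseteq\mathrm{COM}\subsetneq\mathrm{CAUS}$. The middle inclusion is strict if and only if a non-hyperlinear group exists. For each of FIN, LIM and COM, no algorithm decides from $F$ whether $O_F$ belongs to that class.

### 6.1 A causal observable that no device measures

On $\mathbb C^2\otimes\mathbb C^4$ take

$$F=\begin{pmatrix}1&2&3&4\\2&1&4&5\end{pmatrix}. \tag{6.1}$$

No symbol repeats in a row or column, so $O_F\in\mathrm{CAUS}$ by Theorem 2. In an embedding, left multiplication by $t=g_2g_1^{-1}$ would send each symbol of the first row to the one below it. The first two columns give $t^2=e$. The last two then give $\iota(5)=t^2\iota(3)=\iota(3)$, a contradiction. Hence $O_F\notin\mathrm{COM}$.

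### 6.2 An observable that needs improper probes

Consider the Baumslag–Solitar group $\langle a,t\mid ta^2t^{-1}=a^3\rangle$, which Rădulescu proved to be hyperlinear [17]. Put $b=tat^{-1}$, so that $b^2=a^3$ and $bt=ta$. Numbering the products of the indicated row and column elements gives

$$\begin{array}{c|ccccc} &e&a&a^2&b&t\\\hline e&1&2&3&4&5\\ a&2&3&6&7&8\\ b&4&9&10&6&11\\ t&5&11&12&13&14\end{array} \tag{6.2}$$

To check that the fourteen elements are distinct, represent $a$ by $\xi\mapsto\xi+1$ and $t$ by $\xi\mapsto3\xi/2$.

- Symbols $1,2,3,4,6,7,9,10$ become translations by $0,1,2,\frac32,3,\frac52,\frac52,\frac72$.
- Symbols $5,8,11,12,13$ have slope $\frac32$ and intercepts $0,1,\frac32,3,\frac94$.
- Symbol $14$ has slope $\frac94$.

Only $ab$ and $ba$ remain to be distinguished. The word $aba^{-1}b^{-1}=atat^{-1}a^{-1}ta^{-1}t^{-1}$ contains no subword $ta^{2n}t^{-1}$ or $t^{-1}a^{3n}t$. It is therefore nontrivial by Britton's lemma [24]. Hence $O_F\in\mathrm{LIM}$.

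Now suppose the table embeds in a finite group, normalized at the first row and column. Call $a,b,t$ the images of the symbols $2,4,5$. The repeated symbols $3$, $6$ and $11$ force $b^2=a^3$ and $b=tat^{-1}$. Thus $a$ and $b$ have the same order $N$, and

$$N/\gcd(N,2)=N/\gcd(N,3).$$

So $N$ is odd, $b$ is a power of $b^2=a^3$, and $ab=ba$. This identifies the symbols $7$ and $9$, a contradiction.

The observable (6.2) can therefore be measured ideally to any accuracy with finite probes. By Theorem 1(a), no ordinary device measures it exactly, even with infinite-dimensional probes.

### 6.3 Limits and commuting algebras

If every countable group is hyperlinear, Theorem 1 gives $\mathrm{LIM}=\mathrm{COM}$. Otherwise there is a non-hyperlinear group $\Lambda$ with two generators $a,b$, since every countable group embeds in a two-generator group [24]. Let $B_r$ be its ball of radius $r$. Let $F_r$ be the multiplication table with rows $e,a,b$ and columns $B_r$. Every $O_{F_r}$ lies in COM.

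Suppose every $F_r$ embeds in a hyperlinear group $\Gamma_r$. After normalization at $(e,e)$, we have $\iota_r(gh)=\iota_r(g)\iota_r(h)$ for $g\in\{e,a,b\}$ and $h\in B_r$. Induction on length gives

$$\iota_r(w(a,b))=w(\iota_r(a),\iota_r(b))$$

for all words $w$ of length at most $r$. For a word $w=g^{-1}w'$, the inductive step uses the product $gw=w'$. Thus $\iota_r$ is injective and multiplicative on $B_{\lfloor r/2\rfloor}$. Composing it with sufficiently accurate maps (3.3) for $\Gamma_r$, and letting $r\to\infty$, would make $\Lambda$ hyperlinear.

Some $O_{F_r}$ therefore lies outside LIM. Note that its first constituent has only three levels.

Alekseev, Liu and Thom prove in a recent preprint that a countable non-hyperlinear group exists [25]. With their theorem, all three inclusions are strict. Nothing else in this paper depends on it.

### 6.4 Undecidability

Take a finitely presented group $\Lambda$ and a word $w$. Let $r\ge1$ bound the lengths of $w$ and of the relators, and let $B_r$ now denote the ball in the free group on the generators. List all partitions of $B_{2r}$ in which every relator lies in the class of $e$ and $w$ does not. For each partition, form the table of classes $F(u,v)=[uv]$, with $u,v\in B_r$. This list is finite and computable.

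We claim that some listed table embeds in a given group $\Gamma$ exactly when some homomorphism $\Lambda\to\Gamma$ does not kill $w$. Given such a homomorphism, use the partition into its fibres. Conversely, an embedding normalized at $(e,e)$ satisfies $\iota[u]\,\iota[v]=\iota[uv]$. So $u\mapsto\iota[u]$ agrees on $B_r$ with a homomorphism from the free group. This homomorphism kills the relators and not $w$, which proves the claim.

Kharlampovich [26] constructed a finitely presented solvable group with undecidable word problem. Take it as $\Lambda$. If $w\ne e$, some listed table embeds in the hyperlinear group $\Lambda$. If $w=e$, no listed table embeds in any group. An algorithm for either LIM or COM would thus solve the word problem.

Slobodskoi [27] proved that no algorithm decides, from a finite presentation and a word, whether the word survives in some finite quotient. By the claim, an algorithm for FIN would decide this. Theorem 3 follows. ∎

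In particular, no computable function of $\dim\mathcal H$ bounds the probe dimension needed for the observables in FIN. Given such a bound, the last assertion of Theorem 1 would reduce membership of $O_F$ in FIN to the real solvability of finitely many rational polynomial equations for $U$, $V$ and $\Omega$. That problem is decidable by Tarski's theorem.

## 7 Conclusions

For two finite-dimensional constituents, the ideally measurable observables are exactly the group observables (3.2). Ghirardi's procedure is the case of the group $\mathbb Z_3$. Its extension in section 3.3 performs every ideal measurement that two probes in a normalizable state can perform. Improper probe states give strictly more, and causality allows more than any device can deliver. Although the classification is explicit, membership in it is undecidable.

We have not treated three or more wings, observables with continuous spectrum, or the smallest probes needed for a given observable.
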